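# A short proof of Lempert's theorem on isometries in spaces of Kähler potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert determined the differentials of local isometries between spaces of Kähler potentials. We give a short, elementary proof of his theorem. We also show that $C^1$ isometries are smooth, and that an isometry is determined by its value and differential at any one point.

## 1. Introduction

Consider a compact connected Kähler manifold $(X,\omega)$ of dimension $n\ge1$. Its Kähler potentials form the open set
$$\mathcal H=\{u\in C^\infty(X):\ \omega_u=\omega+i\partial\bar\partial u>0\}$$
in the Fréchet space of real smooth functions. Mabuchi, Semmes and Donaldson [M, Se, Do] studied the Riemannian metric
$$g_u(\xi,\eta)=\int_X\xi\eta\,\mu_u,\qquad \mu_u=\omega_u^n\Big/\int_X\omega^n,\qquad \xi,\eta\in T_u\mathcal H=C^\infty(X).$$

Let $(X',\omega')$ be a second such manifold, of dimension $n'\geq 1$, with space of potentials $\mathcal H'$. A *$C^1$ isometry* $F:\mathcal U\to\mathcal H'$ is a $C^1$ diffeomorphism of an open set $\mathcal U\subset\mathcal H$ onto an open subset of $\mathcal H'$ whose differential $F_*$ preserves the metric. As in [L2], $C^1$ means that the directional derivative $F_*(u)\xi$ exists and is continuous in $(u,\xi)$. Examples are the local symmetries of [Se, BCKR].

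Our purpose is to give a simple proof of the following result [L3, Theorem 1.1], on which Darvas's classification of global isometries [Da] rests.

**Theorem 1.1 (Lempert).** *Let $F:\mathcal U\to\mathcal H'$ be a $C^1$ isometry and $u\in\mathcal U$. There exist a $C^\infty$ diffeomorphism $\varphi:X'\to X$, signs $a,\varepsilon\in\{1,-1\}$ and $b\in\{0,\,2a/\int_X\omega^n\}$ for which $\varphi^*\omega_u=\varepsilon\,\omega_{F(u)}$ and*
$$F_*\xi=a\varphi^*\xi-b\int_X\xi\,\omega_u^n,\qquad \xi\in T_u\mathcal H .$$
*The Poisson brackets of $\omega_u$ and $\omega_{F(u)}$ are related by $\{F_*\xi,F_*\eta\}_{F(u)}=a\varepsilon F_*\{\xi,\eta\}_u$.*

The proof in [L3] has two halves. The first shows that $F_*$ preserves curvature, that is, the triple bracket $\{\{\xi,\eta\},\zeta\}$. As $F$ is only $C^1$, curvature is measured there with geodesics. This requires Chen's theorem that geodesics minimize [Ch], the density of analytic Kähler forms, the Cauchy–Kovalevskaya theorem, and a study of analytic wave front sets. The second half finds the linear maps that preserve the triple bracket. It uses the maximal ideals of the Poisson algebra, a theorem of É. Cartan on simple Lie algebras, and the isomorphism theorem of Atkin and Grabowski [AG].

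We keep Lempert's plan of passing through the triple bracket, but need none of these tools. The first half is replaced by a direct proof of regularity.

**Theorem 1.2.** *Every $C^1$ isometry is $C^\infty$.*

This answers a question in [L3]; the case of $C^2$ isometries is [L2, Corollary 5.2]. For the finite dimensional theory see [CH]. Like Lempert, we compare energies of curves. But we start from a straight segment instead of a geodesic, and the only inequality we use is that a square is nonnegative.

For the second half we pull back a Dirac measure by $F_*$. The resulting distribution is invariant under a finite codimensional space of Hamiltonians, and this singles out a point of $X$. Recovering points from subspaces of a Lie algebra is an idea of Shanks and Pursell [SP], developed in [O, AG]. The subspaces $A_x$ that we use also occur in [L3].

Theorem 1.2 is proved in section 2 and Theorem 1.1 in section 3. Section 4, which is not needed for these, derives two further results.

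**Theorem 1.3 (Lempert).** *If $\omega_u$ in Theorem 1.1 is real analytic, then so are $\varphi$ and $\omega_{F(u)}$.*

**Theorem 1.4.** *Two $C^1$ isometries $F,G:\mathcal U\to\mathcal H'$ of a connected $\mathcal U$ coincide if $F(u)=G(u)$ and $F_*(u)=G_*(u)$ for some $u\in\mathcal U$.*

The first is [L3, Theorem 1.2]. The second is [L3, Theorem 1.3] when $F,G$ are smooth and $\omega_u$ is analytic, and the general case was left open there. We do not revisit the construction of isometries in [L3, Theorem 1.4].

As for notation, $D_\xi$ is differentiation with respect to the potential in the direction $\xi$, a dot is $d/dt$, and $d$ is exterior differentiation on $X$ or $X'$. Objects indexed by a potential in $\mathcal H'$ live on $X'$.

## 2. Regularity

In local coordinates write $\omega_u=i\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$, and let $(h^{j\bar k})$ be the inverse matrix. With subscripts on functions denoting partial derivatives, put
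$$\Delta_u\xi=\sum h^{j\bar k}\xi_{j\bar k},\qquad \Gamma_u(\xi,\eta)=-\operatorname{Re}\sum h^{j\bar k}\xi_j\eta_{\bar k},\qquad \{\xi,\eta\}_u=2\operatorname{Im}\sum h^{j\bar k}\xi_j\eta_{\bar k}.$$
Then $D_\zeta\mu_u=(\Delta_u\zeta)\mu_u$ and $\int\xi\,\Delta_u\zeta\,\mu_u=\int\Gamma_u(\zeta,\xi)\mu_u$. The Leibniz rule gives
$$(D_\zeta g)_u(\xi,\eta)=g_u(\Gamma_u(\zeta,\xi),\eta)+g_u(\xi,\Gamma_u(\zeta,\eta)),\tag{2.1}$$
so $\Gamma$ is the Christoffel symbol of $g$.

Fix a $C^1$ isometry $F$. The classical transformation law of Christoffel symbols predicts that its second derivative is
$$Q_u(\xi,\eta)=F_*\Gamma_u(\xi,\eta)-\Gamma_{F(u)}(F_*\xi,F_*\eta).\tag{2.2}$$
This expression is symmetric and bilinear in $\xi,\eta$, and continuous in $(u,\xi,\eta)$.

**Lemma 2.1.** *Let $\gamma(t)=u+t\xi$ lie in $\mathcal U$ for $t$ in a compact interval $I$. Then $v=F\circ\gamma$ is $C^2$, and $\ddot v=Q_\gamma(\xi,\xi)$.*

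*Proof.* Take $\chi\in C_0^\infty(\operatorname{int}I)$ and a smooth real form $\nu$ of top degree on $X'$. Define a $C^1$ curve $\eta:I\to C^\infty(X')$ by
$$\eta(t)\,\mu_{v(t)}=\chi(t)\,\nu .$$
Write $\mathcal E(w)=\frac12\int_I g_w(\dot w,\dot w)\,dt$ for the energy of a $C^1$ curve $w$. For small $s$, the function $e(s)=\mathcal E(v+s\eta)$ is a polynomial. We compute $e'(0)$ in two ways.

First, $e'(0)=\int_I\int_{X'}(\dot v\dot\eta+\frac12\dot v^2\Delta_v\eta)\,\mu_v\,dt$. We have
$$\dot\eta\,\mu_v=\dot\chi\,\nu-\eta\,\Delta_v\dot v\,\mu_v,\qquad \Delta_v(\dot v^2/2)=\dot v\,\Delta_v\dot v-\Gamma_v(\dot v,\dot v).$$
Since $\Delta_v$ is symmetric, it follows that
$$e'(0)=\int_I\int_{X'}\big(\dot\chi\,\dot v-\chi\,\Gamma_v(\dot v,\dot v)\big)\,\nu\,dt.\tag{2.3}$$

Second, $e(s)=\mathcal E(w_s)$, where $w_s=F^{-1}(v+s\eta)$. Write $w_s=\gamma+s\zeta_s$. The formulas
$$\zeta_s=\int_0^1(F^{-1})_*(v+rs\eta)\,\eta\;dr,\qquad \dot w_s=(F^{-1})_*(v+s\eta)\,(\dot v+s\dot\eta)$$
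show that $\zeta_s(t)$ and $\dot w_s(t)$ are continuous in $(s,t)$, with $F_*\zeta_0=\eta$ and $\dot w_0=\xi$. For $s\ne0$ the curve $\zeta_s$ is $C^1$ and vanishes at the ends of $I$.

Substitute $\dot w_s=\xi+s\dot\zeta_s$ in the energy, drop the nonnegative term quadratic in $s\dot\zeta_s$, and integrate by parts in $t$:
$$\begin{aligned}
e(s)&\ge\int_I\Big(\tfrac12g_{w_s}(\xi,\xi)+s\,g_{w_s}(\dot\zeta_s,\xi)\Big)dt\\
&=\int_I\Big(\tfrac12g_{w_s}(\xi,\xi)-s\,(D_{\dot w_s}g)_{w_s}(\zeta_s,\xi)\Big)dt\\
&=e(0)+s\int_I\Big(\tfrac12(D_{\zeta_0}g)_\gamma(\xi,\xi)-(D_\xi g)_\gamma(\zeta_0,\xi)\Big)dt+o(s).
\end{aligned}$$
By (2.1) the last integrand is $-g_\gamma(\Gamma_\gamma(\xi,\xi),\zeta_0)$, which equals $-g_v(F_*\Gamma_\gamma(\xi,\xi),\eta)$. The inequality holds for both signs of $s$, and $e$ is differentiable. Therefore
$$e'(0)=-\int_I\int_{X'}\chi\,F_*\Gamma_\gamma(\xi,\xi)\,\nu\,dt.\tag{2.4}$$

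Comparing (2.3) with (2.4), we find that $\int_{X'}\dot v\,\nu$ has as weak $t$-derivative the continuous function $\int_{X'}Q_\gamma(\xi,\xi)\,\nu$. As $\nu$ is arbitrary,
$$\dot v(t_2)-\dot v(t_1)=\int_{t_1}^{t_2}Q_{\gamma(t)}(\xi,\xi)\,dt .$$
The integrand is continuous with values in $C^\infty(X')$, and the lemma follows. ∎

*Proof of Theorem 1.2.* Fix $y\in X'$ and consider the $C^1$ function $f(s,t)=F(u+s\xi+t\eta)(y)$ near $0\in\mathbb R^2$. Lemma 2.1 computes $\partial_s^2f$, $\partial_t^2f$ and $(\partial_s+\partial_t)^2f$. These are continuous, so they are also the derivatives in the sense of distributions. Polarization gives
$$\partial_t\partial_sf=Q_{u+s\xi+t\eta}(\xi,\eta)(y)$$
as distributions. Both $\partial_sf$ and the right side are continuous, so we may integrate in $t$ at $s=0$:
$$F_*(u+t\eta)\xi-F_*(u)\xi=\int_0^tQ_{u+r\eta}(\xi,\eta)\,dr .$$
This holds at every $y$, hence in $C^\infty(X')$. Thus $F$ is $C^2$, and
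$$D_\eta F_*\xi=Q(\xi,\eta).\tag{2.5}$$
If $F$ is $C^k$, then $Q$ is $C^{k-1}$ by (2.2), and so $F$ is $C^{k+1}$ by (2.5). ∎

**Corollary 2.2.** *For $u\in\mathcal U$ and $\xi,\eta,\zeta\in C^\infty(X)$,*
$$\{\{F_*\xi,F_*\eta\}_{F(u)},F_*\zeta\}_{F(u)}=F_*\{\{\xi,\eta\}_u,\zeta\}_u .$$

*Proof.* Expand $D_\xi D_\eta F_*\zeta=D_\eta D_\xi F_*\zeta$ by means of (2.5) and (2.2). What remains after cancellation is $F_*R_u(\xi,\eta)\zeta=R_{F(u)}(F_*\xi,F_*\eta)F_*\zeta$, where
$$R(\xi,\eta)\zeta=(D_\xi\Gamma)(\eta,\zeta)-(D_\eta\Gamma)(\xi,\zeta)+\Gamma(\xi,\Gamma(\eta,\zeta))-\Gamma(\eta,\Gamma(\xi,\zeta))$$
is the curvature. The corollary now follows from Mabuchi's formula $R(\xi,\eta)\zeta=\frac14\{\{\xi,\eta\},\zeta\}$, see [M, Theorem 4.3].

To check the formula in our conventions, note that both sides are real vector fields applied to $\zeta$. At the center of Kähler normal coordinates $D_\xi h^{j\bar k}=-\xi_{k\bar j}$. There the coefficient of $\zeta_{\bar k}$ in $R(\xi,\eta)\zeta$ is
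$$\tfrac12\sum_j(\xi_{k\bar j}\eta_j-\eta_{k\bar j}\xi_j)+\tfrac14\sum_j(\xi_j\eta_{k\bar j}+\xi_{\bar j}\eta_{kj}-\eta_j\xi_{k\bar j}-\eta_{\bar j}\xi_{kj})=-\tfrac i4\,\frac{\partial\{\xi,\eta\}}{\partial z_k},$$
which is also its coefficient in $\frac14\{\{\xi,\eta\},\zeta\}$. ∎

## 3. The proof of Theorem 1.1

The next two statements concern arbitrary compact connected symplectic manifolds $(X,\omega)$ and $(X',\omega')$, of real dimensions $2n,2n'>0$. Primes refer to $X'$.

**Proposition 3.1.** *Suppose that an isomorphism $\Phi:C^\infty(X)\to C^\infty(X')$ of Fréchet spaces satisfies*
$$\{\{\Phi\xi,\Phi\eta\}',\Phi\zeta\}'=\Phi\{\{\xi,\eta\},\zeta\}\quad\text{for all }\xi,\eta,\zeta.\tag{3.1}$$
*Then there are a diffeomorphism $\varphi:X'\to X$, a number $a\ne0$ and a linear form $l$ such that $\Phi\xi=a\varphi^*\xi+l(\xi)$ and $\omega'=\pm a\varphi^*\omega$.*

We regard functions as distributions by means of the measure $\omega^n$. The Hamiltonian vector fields $V_\xi=\{\xi,\cdot\}$ preserve this measure, so they act on a distribution $T$ by $(V_\xi T)(\eta)=-T(V_\xi\eta)$. Let
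$$Z(T)=\{\xi\in C^\infty(X):V_\xi T=0\}.$$
For the Dirac measure at $x$, this is the subspace of codimension $2n$
$$A_x=Z(\delta_x)=\{\xi:d\xi(x)=0\}.$$

The triple bracket determines $Z(T)$:
$$\xi\in Z(T)\iff T(\{\{\eta,\zeta\},\xi\})=0\ \text{ for all }\eta,\zeta.\tag{3.2}$$
Indeed, the condition on the right says that $V_\eta V_\xi T=0$ for all $\eta$. The fields $V_\eta$ span every tangent space, so this means that $V_\xi T$ is a constant. The constant is zero because $(V_\xi T)(1)=0$.

**Lemma 3.2.** *If $Z(T)$ has finite, positive codimension, then $Z(T)\subset A_x$ for some $x\in X$.*

*Proof.* Let $K$ be the complement of the largest open set on which $T$ is locally constant. It is nonempty, since $Z(T)\neq C^\infty(X)$.

Suppose $K$ contains $m$ distinct points, and give them disjoint neighborhoods $U_j$. As $T$ is not locally constant on $U_j$, there is a $\xi_j\in C_0^\infty(U_j)$ with $V_{\xi_j}T\ne0$. These $m$ distributions have disjoint supports and so are linearly independent. Hence $m\le\operatorname{codim}Z(T)$, and $K$ is finite.

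If $\xi\in Z(T)$, the flow of $V_\xi$ preserves $T$, and therefore $K$. A flow that preserves a finite set fixes its points. Thus $d\xi=0$ on $K$, and any $x\in K$ will do. ∎

*Proof of Proposition 3.1.* Let $y\in X'$. By (3.1) and (3.2), $Z(\delta_y\circ\Phi)=\Phi^{-1}A'_y$. This space has codimension $2n'$, so by Lemma 3.2 it lies in some $A_x$. In particular $n\le n'$. The same argument for $\Phi^{-1}$ gives $n'\le n$, whence $\Phi^{-1}A'_y=A_x$. Since $A_x$ determines $x$, and the roles of $X,X'$ can be exchanged, we obtain a bijection $\varphi:X'\to X$ such that
$$d\xi(\varphi(y))=0\iff d(\Phi\xi)(y)=0.\tag{3.3}$$

For any $\xi$ and $x$, the function $\xi^2-2\xi(x)\xi$ belongs to $A_x$. Therefore
$$d\,\Phi(\xi^2)=2(\xi\circ\varphi)\,d\,\Phi\xi.\tag{3.4}$$
This shows that $\xi\circ\varphi$ is smooth near $y$ whenever $d(\Phi\xi)(y)\ne0$. Such $\xi$ span $C^\infty(X)$, so $\xi\circ\varphi$ is smooth for all $\xi$. Hence $\varphi$ is smooth, and by symmetry so is $\varphi^{-1}$. We use $\varphi$ to identify $X'$ with $X$.

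By (3.3) there is a smooth automorphism $L$ of the cotangent bundle with $d\,\Phi\xi=L\,d\xi$ for all $\xi$. Applying $d$ to (3.4) gives $d\xi\wedge L\,d\xi=0$. Thus every nonzero covector is an eigenvector of $L$, and $L$ is multiplication by a nowhere vanishing smooth function $a$. Applying $d$ to $d\,\Phi\xi=a\,d\xi$ gives $da\wedge d\xi=0$ for all $\xi$. As $\dim_{\mathbb R}X\ge2$, the function $a$ is constant. So $\Phi\xi=a\xi+l(\xi)$ with a linear form $l$.

Now (3.1) with $\zeta=\xi$ says that $a^2(V'_\xi)^2\eta-V_\xi^2\eta$ is a constant function. It vanishes at a maximum point of $\xi$, so $a^2(V'_\xi)^2=V_\xi^2$. Comparing principal symbols, we get $aV'_\xi(x)=\pm V_\xi(x)$ for each $x$ and $\xi$. The sign can be taken independent of $\xi$, because a vector space is not the union of two proper subspaces. Hence $\omega'=\pm a\omega$ at each point, and by connectedness the sign is constant. ∎

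*Proof of Theorem 1.1.* By Corollary 2.2, Proposition 3.1 applies to $\Phi=F_*(u)$ and the forms $\omega_u,\omega_{F(u)}$. Thus
$$\Phi\xi=a\varphi^*\xi+l(\xi),\qquad \omega_{F(u)}=\pm a\varphi^*\omega_u .$$
The second relation shows that $\varphi$ carries the probability measure $\mu_{F(u)}$ to $\mu_u$.

The function $\Phi1$ is a constant $c$, and $c=\pm1$ since $\Phi$ is isometric. If $\xi$ is orthogonal to $1$, then so is $\Phi\xi$, which forces $l(\xi)=0$. Comparing the lengths of $\xi$ and $\Phi\xi$ then gives $a=\pm1$. Hence $\varphi^*\omega_u=\varepsilon\omega_{F(u)}$ with $\varepsilon=\pm1$, and
$$l(\xi)=(c-a)\int_X\xi\,\mu_u\quad\text{for all }\xi,\qquad c-a\in\{0,-2a\}.$$
This is the asserted formula for $F_*$. Finally, Poisson brackets have mean zero, so
$$\{\Phi\xi,\Phi\eta\}_{F(u)}=\varepsilon\varphi^*\{\xi,\eta\}_u=a\varepsilon\,\Phi\{\xi,\eta\}_u.\qquad∎$$

## 4. Analyticity and uniqueness

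In [Se] and [L1, L3] transformations of potentials are built from holomorphic symplectic maps. Here we go in the opposite direction, from an isometry to such a map.

We first recall Semmes's complex structure on the bundle $\pi:T^*X\to X$ of $(1,0)$ covectors $\sum p_jdz_j$. Where $\omega=i\partial\bar\partial f$, the functions $z_j$ and $q_j=p_j+\partial f/\partial z_j$ are declared holomorphic coordinates. The holomorphic symplectic form
$$\Omega=i\sum dz_j\wedge dq_j=i\sum dz_j\wedge dp_j+\pi^*\omega$$
is globally defined, and $\operatorname{Im}\Omega$ is a multiple of the canonical symplectic form of the real cotangent bundle. For $v\in\mathcal H$ the section $\sigma_v=\partial v$ satisfies $\sigma_v^*\Omega=\omega_v$. As $\omega_v$ is real and nondegenerate, $\sigma_v(X)$ is totally real, of maximal dimension.

Let $F$ be an isometry defined on a convex $\mathcal U$. For $v\in\mathcal U$ denote by $\varphi_v$ the diffeomorphism in Theorem 1.1, and put $\psi_v=\varphi_v^{-1}$. By Theorem 1.2 and (3.4), $\varphi_v(y)$ is smooth in $(v,y)$. So $a,b,\varepsilon$ vary continuously with $v$, and are constant.

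**Proposition 4.1.** *The set $N=\bigcup_{v\in\mathcal U}\sigma_v(X)$ is open and connected. There is a holomorphic or antiholomorphic map $\Theta:N\to T^*X'$ such that*
$$\Theta\circ\sigma_v=\sigma_{F(v)}\circ\psi_v,\qquad v\in\mathcal U.\tag{4.1}$$

*Proof.* Differentiating the formula of Theorem 1.1 gives
$$Q_v(\xi,\eta)=a\,d\xi(D_\eta\varphi_v)-b\int_X\xi\,\Delta_v\eta\;\omega_v^n.\tag{4.2}$$
Both $Q_v$ and the integral are symmetric in $\xi,\eta$, so $d\xi(D_\eta\varphi_v)=d\eta(D_\xi\varphi_v)$. If $d\xi(x)=0$, it follows that $D_\xi\varphi_v$ vanishes at $\psi_v(x)$, and hence $D_\xi\psi_v(x)=0$, for every $v$. Thus $y=\psi_{v+t\xi}(x)$ is independent of $t$. So is $\partial(F(v+t\xi))(y)$, by (3.3). As $\mathcal U$ is convex, $\sigma_{F(v)}(\psi_v(x))$ depends only on $\sigma_v(x)$, and (4.1) defines a map $\Theta$.

If $d\xi_1,\dots,d\xi_{2n}$ form a basis at $x_0$, then $(x,c)\mapsto\sigma_{v+\sum c_j\xi_j}(x)$ is a local diffeomorphism at $(x_0,0)$. So $N$ is open and $\Theta$ is smooth. Being a continuous image of $\mathcal U\times X$, the set $N$ is connected.

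By (4.1), the form $\beta=\Theta^*\Omega'-\varepsilon\Omega$ satisfies $\sigma_v^*\beta=\psi_v^*\omega_{F(v)}-\varepsilon\omega_v=0$ for all $v\in\mathcal U$. Fix a point of $N$. As the Hessian of $v$ varies, the tangent spaces of the graphs $\sigma_v(X)$ through this point fill an open subset of the Lagrangian Grassmannian of $\operatorname{Im}\Omega$. By analytic continuation $\beta$ vanishes on all Lagrangian subspaces. Hence $\beta(\tau,\tau')=0$ whenever $\operatorname{Im}\Omega(\tau,\tau')=0$.

Write the real or the imaginary part of $\beta$ as $\operatorname{Im}\Omega(B\,\cdot\,,\cdot)$. Then every nonzero vector is an eigenvector of $B$, so $B$ is scalar. Thus $\beta$ is a complex multiple of $\operatorname{Im}\Omega$, and at our point
$$\Theta^*\Omega'=\lambda\Omega+\kappa\bar\Omega,\qquad\lambda+\kappa=\varepsilon .$$
The $(n+1)$st power of the left side is zero. Taking its component of bidegree $(2n,2)$ gives $\lambda^n\kappa=0$. So $\Theta^*\Omega'$ equals $\varepsilon\Omega$ or $\varepsilon\bar\Omega$, and by connectedness the same alternative holds on all of $N$. In either case $\Theta_*$ is invertible, since $\operatorname{Re}\Omega$ is nondegenerate. As the kernel of $\Omega$ consists of the $(0,1)$ vectors, $\Theta$ is holomorphic in the first case and antiholomorphic in the second. ∎

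*Proof of Theorem 1.3.* Restrict $F$ to a convex neighborhood of $u$. If $\omega_u$ is analytic, so are its local potentials $f+u$. The coordinates $q_j=\partial(f+u)/\partial z_j$ of $\sigma_u$ are then analytic. Hence $\psi_u=\pi'\circ\Theta\circ\sigma_u$ is analytic, and so are $\varphi_u=\psi_u^{-1}$ and $\omega_{F(u)}=\varepsilon\varphi_u^*\omega_u$. ∎

*Proof of Theorem 1.4.* The set of points where $F,G$ and their differentials agree is closed, so it suffices to show that it is open. Replacing $F$ by $G^{-1}\circ F$, we may assume that $\mathcal U$ is convex, $F(u)=u$ and $F_*(u)=\mathrm{id}$. We must prove that $F=\mathrm{id}$.

We have $a=1$, $b=0$ and $\varphi_u=\mathrm{id}$, so $\Theta$ fixes $\sigma_u(X)$ pointwise. By (2.2), $Q_u=0$. By (4.2) the first derivatives of $\varphi_v$, and so of $\psi_v$, with respect to $v$ vanish at $u$. Now (4.1) gives, in local coordinates,
$$\Theta\big(\partial u(x)+t\,\partial\eta(x)\big)=\partial u(x)+t\,\partial\eta(x)+o(t).$$
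Thus $\Theta_*$ is the identity at the points of $\sigma_u(X)$, and $\Theta$ must be holomorphic. A holomorphic map of a connected manifold is determined by its values on a totally real submanifold of maximal dimension, so $\Theta=\mathrm{id}$. Therefore $\psi_v=\mathrm{id}$ and $F_*(v)=\mathrm{id}$ for all $v\in\mathcal U$, whence $F=\mathrm{id}$. ∎
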